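\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Dbc}{D^{\mathrm b}_{\mathrm c}}
\newcommand{\Db}{D^{\mathrm b}}
\newcommand{\DIW}{D_{\mathcal{IW}}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Homq}{\overline{\operatorname{Hom}}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\av}{\mathsf{av}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Spr}{\widetilde{\mathcal N}}
\newcommand{\Wmin}{{}^0W}
\newcommand{\Las}{L_{\mathrm{AS}}}
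\newcommand{\Gsc}{G_{\mathrm{sc}}}
\newcommand{\ux}{{\underline x}}
\newcommand{\uy}{{\underline y}}
\newcommand{\uz}{{\underline z}}
\newcommand{\wtimes}{\mathbin{\widetilde\times}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\title[The ramified Arkhipov-Bezrukavnikov equivalence]
{The ramified Arkhipov-Bezrukavnikov equivalence by reduction to the split case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of \c{C}ilo\u{g}lu's description of Iwahori-Whittaker
sheaves on twisted affine flag varieties by coherent sheaves on a Springer
resolution. We show that on each connected component the Iwahori-Whittaker
category can be read off from the affine Weyl group and a special vertex. Every
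affine Weyl group comes from a split group, so the description follows from the
theorem of Arkhipov and Bezrukavnikov. The argument needs no central functor for
the non-split group, and it also covers wildly ramified groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a split reductive group, Arkhipov and Bezrukavnikov \cite{AB} identified
Iwahori-Whittaker sheaves on the affine flag variety with equivariant coherent
sheaves on the Springer resolution of the dual group $\check G$.
\c{C}ilo\u{g}lu \cite{Cil} extended this to tamely ramified groups. As in the
ramified Satake equivalence \cite{Zhu15,Ric}, the group $\check G$ is then
replaced by the fixed points $\check G^I$ of inertia.

The proof in \cite{Cil} rebuilds the argument of \cite{AB} in the twisted
setting. Its main obstacle is that Gaitsgory's central functor \cite{Gai} is
defined on $\Rep(\check G)$, whereas a functor on $\Rep(\check G^I)$ is needed.
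This is overcome by means of Wakimoto filtrations, weight and monodromy
filtrations, tilting objects and a Tannakian quotient category. We show here
that the passage from split to non-split groups can be made without any of these,
by computing the Iwahori-Whittaker category from the affine Weyl group.

\subsection{Main result}
Let $k=\overline{\mathbb F}_p$ and $K=k(\!(t)\!)$, and let $I$ be the absolute
Galois group of $K$. Our coefficient field is $\Lambda=\overline{\mathbb Q}_\ell$
with $\ell\neq p$. Let $G$ be a connected reductive group over $K$, and let
$\Fl_G$ be the affine flag variety of an Iwahori model of $G$. A special vertex
and a generic character determine the full subcategory
$$\DIW(\Fl_G)\subset\Dbc(\Fl_G,\Lambda)$$
of \textit{Iwahori-Whittaker sheaves}; see Section~\ref{sec:IW}.

On the dual side, $I$ acts on $\check G$ by pinned automorphisms. The identity
component $\check G^{I,\circ}$ of the fixed points is reductive, and
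$\check G^I$ acts on its Springer resolution $\Spr_{\check G^{I,\circ}}$.

\begin{thrm}\label{thm:main}
For every connected reductive group $G$ over $K$, there is a $\Lambda$-linear
equivalence of triangulated categories
$$\Db\Coh^{\check G^I}(\Spr_{\check G^{I,\circ}})\isoto\DIW(\Fl_G).$$
\end{thrm}

For tamely ramified $G$ this is \cite[Theorem 1.1]{Cil}. We make no assumption on
the ramification, and we use no result of \cite{Cil}.

\subsection{Strategy of the proof}
Our starting point is the theorem for split groups, which we quote and do not
reprove. It is \cite[Theorem 3]{AB} for simple groups; see
\cite[Chapter 6]{AR} for arbitrary split reductive groups.

\begin{thrm}[Arkhipov-Bezrukavnikov]\label{thm:AB}
Let $H$ be a split, semisimple, simply connected group over $K$. There is a
$\Lambda$-linear equivalence of triangulated categories
$$\Db\Coh^{\check H}(\Spr_{\check H})\isoto\DIW(\Fl_H).$$
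\end{thrm}

Non-split groups are handled by the following statement, which we prove in full.

\begin{thrm}\label{thm:comparison}
Let $G$ be semisimple and simply connected. Up to a $\Lambda$-linear triangulated
equivalence, $\DIW(\Fl_G)$ depends only on the action of the affine Weyl group on
the apartment, the base alcove, and the special vertex.
\end{thrm}

The proof has three steps.
\begin{itemize}
\item[Step 1:] Equivariant cohomology identifies morphisms between Bott-Samelson
sheaves with morphisms between certain bimodules. The bimodules involve the
reflections of the affine Weyl group, but not the lengths of the roots.
\item[Step 2:] Whittaker averaging is surjective on these morphisms, and its
kernel is generated by an explicit set of objects.
\item[Step 3:] Frobenius acts on morphisms of degree $2n$ by the scalar $q^n$.
Hence these morphisms determine the triangulated category.
\end{itemize}
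Theorem~\ref{thm:main} then follows quickly. Both of its sides are direct sums,
indexed by $\pi_1(G)_I$, of copies of one block. These two blocks are the two
sides of Theorem~\ref{thm:AB} for the split group $H$ whose dual is
$\check G^I/Z(\check G)^I$.

Each step has a well-known precedent. Step 1 is a form of Soergel's theorem
\cite{Soe}, extended to Kac-Moody groups by Bezrukavnikov and Yun \cite{BY}. We use
Abe's variant of Soergel bimodules \cite{Abe}, which lets us do without loop
rotation, and thus without tameness. For Kac-Moody groups, Step 2 is due to Riche
and Williamson \cite[\S 11]{RW}. Step 3 is the formality argument of Deligne
\cite[\S 5.3]{Del} and Sullivan \cite[\S 12]{Sul}, which is applied to Hecke
categories in \cite{BY}.

The work closest to Theorem~\ref{thm:comparison} is that of Dhillon, Li, Yun and
Zhu \cite{DLYZ}. They reconstruct the monodromic Hecke category of a twisted loop
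group, as a monoidal $\infty$-category, from combinatorial data. Their theorem is
much more general, and the principle behind Theorem~\ref{thm:comparison} is
already present in it. Our contribution is to apply this principle to
Theorem~\ref{thm:main}, and to give a short direct proof of the one instance that
is needed. Outside of Theorem~\ref{thm:AB}, we use neither nearby cycles, nor
tilting sheaves, nor the decomposition theorem. New proofs of individual steps of
the argument of \cite{AB} can be found in \cite{DT,Tay}.

\subsection{Other results}
The equivalence of Theorem~\ref{thm:main} can be chosen to send line bundles to
averaged Wakimoto sheaves, as the functors of \cite{AB} and \cite{Cil} do
(Proposition~\ref{prop:wakimoto}). We do not claim that it is isomorphic, as a
functor, to the one constructed in \cite{Cil}.

\subsection{Contents}
Section~\ref{sec:flags} recalls the geometry that we need. Steps 1, 2 and 3 are
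carried out in Sections~\ref{sec:bimodules}, \ref{sec:IW} and
\ref{sec:formality}. Section~\ref{sec:proof} deduces the main theorem.

\section{Twisted affine flag varieties}\label{sec:flags}

\subsection{Affine Weyl group and Schubert cells}\label{subsec:cells}
By Steinberg's theorem, $G$ is quasi-split. Fix a maximal split torus $S$ with
centralizer $T$, an alcove $\mathbf a$ in the apartment of $S$, and a special
vertex $\mathbf f$ of $\mathbf a$. Let $\bI\subset \mathrm LG$ be the Iwahori
subgroup attached to $\mathbf a$, so that $\Fl_G=\mathrm LG/\bI$. Let
$A\subset\bI$ be the maximal torus determined by $S$. It satisfies
$X^*(A)=X^*(S)$.

Let $W$ be the (non-extended) affine Weyl group, and let $\bS$ be the set of
reflections in the walls of $\mathbf a$. The subset $\bS_0\subset\bS$ of
reflections fixing $\mathbf f$ generates a finite group $W_0$, with longest element
$w_0$. Put
$$\Wmin=\{w\in W \mid rw>w\text{ for all }r\in\bS_0\}.$$
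Denote by $X\subset\Fl_G$ the neutral component, and by $T_{\mathrm{sc}}$ the
preimage of $T$ in the simply connected cover $\Gsc$ of the derived group.

The following facts hold for every $G$. See \cite[\S 5, \S 8 and Appendix]{PR},
\cite[Theorem A]{Ric} and \cite{KP}.
\begin{itemize}
\item[(G1)] The connected components of $\Fl_G$ are indexed by
$\Omega=\pi_1(G)_I$. Each of them contains a point $g\bI$ with $g\in G(K)$
normalizing $\bI$.
\item[(G2)] The ind-scheme $X$ is ind-proper. Its $\bI$-orbits $X_w$ are indexed
by $w\in W$, and the stabilizers are connected. The orbit $X_w$ is an affine space
of dimension $\ell(w)$ on which $A$ acts linearly with non-zero weights; its origin
is also denoted by $w$. If $\ell(vw)=\ell(v)+\ell(w)$, then multiplication
$X_v\wtimes X_w\to X_{vw}$ is an isomorphism.
\item[(G3)] Each $s\in\bS$ gives a parahoric subgroup $\bP_s\supset\bI$ and a
$\mathbb P^1$-bundle $\pi_s:\Fl_G\to \mathrm LG/\bP_s$. If $w<ws$, then $\pi_s$
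maps $X_w$ isomorphically onto a cell whose preimage is $X_w\sqcup X_{ws}$.
\item[(G4)] The group $W_0$ is the relative Weyl group of $G$, that is, the group
of $I$-invariants in the absolute Weyl group. With $\mathbf f$ as origin,
$$W=Y\rtimes W_0,\qquad Y=X_*(T_{\mathrm{sc}})_I,$$
acting in the natural way on the reduced apartment $Y\otimes\mathbb R$.
\end{itemize}

\subsection{Convolution product}
Let $\cH=\Dbc(\bI\backslash X)$. It is monoidal under convolution $\star$, and it
acts on $\Dbc(X)$ from the right. We write
$\Hom^\bullet(F,F')=\bigoplus_n\Hom(F,F'[n])$. Generation always means generation
under shifts and cones.

Let $\Delta_w\in\cH$ be the extension by zero of the constant sheaf on $X_w$,
\emph{without any shift}. Thus $\delta=\Delta_e$ is the monoidal unit. For
$s\in\bS$, let $B_s$ be the constant sheaf on $\bP_s/\bI\cong\mathbb P^1$, and let
$\epsilon_s:B_s\to\delta$ be the restriction map. We recall three standard
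properties.

\begin{lem}\label{lem:Bs}
Let $s\in\bS$.
\begin{enumerate}
\item There is a morphism $\mathrm{ev}:B_s\star B_s\to\delta[-2]$ such that
$\phi\mapsto(\id\star\mathrm{ev})\circ(\phi\star\id)$ is a bijection
$$\Hom^n(F,F'\star B_s)\isoto\Hom^{n-2}(F\star B_s,F'),$$
both for $F,F'\in\cH$ and for $F,F'\in\Dbc(X)$.
\item Every morphism $B_s\star F\to F'$ in $\cH$ factors through
$\epsilon_s\star\id:B_s\star F'\to F'$.
\item If $w<ws$, then $\Delta_w\star B_s$ is the extension by zero of the constant
sheaf on $X_w\sqcup X_{ws}$. There are a triangle and an isomorphism
$$\Delta_{ws}\to\Delta_w\star B_s\to\Delta_w,\qquad
\Delta_{ws}\star B_s\cong\Delta_w\star B_s[-2].$$
The same holds for convolution with $B_s$ on the left.
\end{enumerate}
\end{lem}

\begin{proof}
We have $F\star B_s=\pi_s^*\pi_{s*}F$, so (3) follows from (G3). Since $\pi_s$ is
proper and $\pi_s^!=\pi_s^*[2]$, the functor $-\star B_s[2]$ is left adjoint to
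$-\star B_s$. By base change, the unit and counit commute with convolution on the
left. Thus $B_s[2]$ is dual to $B_s$ in $\cH$, which gives (1). Finally,
$B_s\star F=p_s^*p_{s*}F$ for the map $p_s:\bI\backslash X\to\bP_s\backslash X$,
and $\epsilon_s\star\id$ is the counit of $(p_s^*,p_{s*})$. This gives (2).
\end{proof}

For a word $\ux=(s_1,\dots,s_n)$ in $\bS$, possibly empty, the
\textit{Bott-Samelson sheaf} is
$$B_\ux=B_{s_1}\star\dots\star B_{s_n}.$$
Call $F\in\cH$ \textit{even} if its stalks vanish in odd degrees. Equivalently, $F$
is an iterated extension of even shifts of sheaves $\Delta_w$. By
Lemma~\ref{lem:Bs}(3), the functors $-\star B_s$ preserve even objects, so each
$B_\ux$ is even. The same lemma and induction on $\ell(w)$ show that every
$\Delta_w$ lies in the subcategory generated by the $B_\ux$.

\section{Bott-Samelson sheaves and bimodules}\label{sec:bimodules}

In this section $G$ is semisimple and simply connected, so that $X=\Fl_G$.

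\subsection{A category of bimodules}
The map $X_*(S)=X_*(T)^I\to Y$ is a rational isomorphism. Hence
$$R=\rH^\bullet(\pt/\bI)=\operatorname{Sym}\bigl(X^*(A)\otimes\Lambda\bigr)
=\operatorname{Sym}\bigl(\Hom(Y,\Lambda)\bigr),$$
with generators in degree $2$. The group $W$ acts on $R$ through its linear parts.
Let $Q$ be the fraction field of $R$. For $s\in\bS$, choose a non-zero
$\alpha_s\in R$ of degree $2$ with $s(\alpha_s)=-\alpha_s$. It is unique up to a
scalar, and $R=R^s\oplus R^s\alpha_s$.

Translations act trivially on $R$. Following Abe \cite[\S 2]{Abe}, we make up for
this by remembering a decomposition indexed by $W$.

\begin{defn}
An object of $\cC$ is a graded $R$-bimodule $M$, free of finite rank as a left
module, together with a decomposition into $(Q,R)$-bimodules
$$Q\otimes_RM=\bigoplus_{w\in W}M_w,\qquad
mf=w(f)m\quad\text{for }m\in M_w,\ f\in R.$$
We write $\Hom^n_\cC(M,N)$ for the finite-dimensional space of bimodule maps of
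degree $n$ that preserve the decompositions.
\end{defn}

We regard $R$ as an object of $\cC$ with $R_e=Q$. For $M\in\cC$ and $s\in\bS$, we
make $M\otimes_{R^s}R$ an object of $\cC$ as follows. On
$(M_w\oplus M_{ws})\otimes_{R^s}R$, right multiplication by $\alpha_s$ has square
$w(\alpha_s)^2$. We declare its eigenspace for $w(\alpha_s)$ to be the summand
indexed by $w$, and its eigenspace for $-w(\alpha_s)$ to be the summand indexed by
$ws$. Starting from $R$, we obtain objects
$$M_\ux=R\otimes_{R^{s_1}}R\otimes_{R^{s_2}}\dots\otimes_{R^{s_n}}R\in\cC.$$

Merging the summands indexed by $w$ and $ws$ gives what we call the
\textit{coarse decomposition}. The two merged summands are distinguished by the
right action of $\alpha_s$. Therefore:
\begin{equation}\label{eq:coarse}
\text{a bimodule map that preserves the coarse decompositions lies in }\cC.
\end{equation}

\begin{lem}\label{lem:adjunction}
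For $M,N\in\cC$, we have
$\Hom^n_\cC(M,N\otimes_{R^s}R)\cong\Hom^{n-2}_\cC(M\otimes_{R^s}R,N)$.
\end{lem}

\begin{proof}
With $\partial_s(f)=(f-s(f))/\alpha_s$, the map
$m\otimes f\mapsto(g\mapsto m\,\partial_s(fg))$ is a bimodule isomorphism
$N\otimes_{R^s}R\to\Hom_{R^s}(R,N)$ of degree $-2$. By the adjunctions for
restriction of scalars and \eqref{eq:coarse}, both sides are therefore the space of
$(R,R^s)$-bimodule maps $M\to N$ of degree $n-2$ that preserve the coarse
decompositions.
\end{proof}

\subsection{Equivariant cohomology}
For $F\in\cH$, put $\Gamma(F)=\rH^\bullet(\bI\backslash X,F)=\rH^\bullet_A(X,F)$.
The two maps from $\bI\backslash \mathrm LG/\bI$ to $\pt/\bI$ make it a graded
$R$-bimodule. The left module $\Gamma(\Delta_w)$ is free on one generator of degree
$2\ell(w)$. Hence, for even $F$, the module $\Gamma(F)$ is free of finite rank and
lives in even degrees.

Let $\Sigma$ be either $X$, or a fiber of $\pi_s$ through an $A$-fixed point.
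Restriction to the fixed points gives the localization isomorphism
\begin{equation}\label{eq:localization}
Q\otimes_R\rH^\bullet_A(\Sigma,F)\isoto
\bigoplus_{w\in\Sigma}Q\otimes_R\rH^\bullet_A(\{w\},F).
\end{equation}
Indeed, it suffices to check this for $F=\Delta_w$. The map is then multiplication
by the Euler class of the affine space $\Sigma\cap X_w$, which is non-zero by (G2).
On the summand indexed by $w$, the right action of $f\in R$ is the left action of
$w(f)$. Thus \eqref{eq:localization} for $\Sigma=X$ makes $\Gamma$ a functor from
even objects to $\cC$.

\begin{lem}\label{lem:leray}
For even $F$, there is a natural isomorphism
$\Gamma(F\star B_s)\cong\Gamma(F)\otimes_{R^s}R$ in $\cC$. In particular,
$\Gamma(B_\ux)\cong M_\ux$.
\end{lem}

\begin{proof}
The map $\pi_s$ is pulled back from the $\mathbb P^1$-bundle
$\pt/\bI\to\pt/\bP_s$. We have $\rH^\bullet(\pt/\bP_s)=R^s$, and $1,\alpha_s$
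restrict to a basis of the cohomology of the fiber. By the Leray-Hirsch theorem,
pullback and cup product give an isomorphism
$$\rH^\bullet_A(\Sigma,F)\otimes_{R^s}R\isoto
\rH^\bullet_A(\Sigma,\pi_s^*\pi_{s*}F)$$
for each $\Sigma$ as above, compatibly with restriction from $X$ to the fibers. By
\eqref{eq:localization}, restriction to the fiber through $w$ is the projection
onto the coarse summand indexed by $\{w,ws\}$. So the isomorphism for $\Sigma=X$
preserves the coarse decompositions, and \eqref{eq:coarse} applies.
\end{proof}

\begin{prop}\label{prop:soergel}
For every even $F\in\cH$ and every word $\uy$, the map
$$\Gamma:\Hom^\bullet(F,B_\uy)\to\Hom^\bullet_\cC(\Gamma(F),M_\uy)$$
is bijective. In particular, its source vanishes in odd degrees.
\end{prop}

\begin{proof}
We use induction on the length of $\uy$. Suppose first that $\uy$ is empty, and let
$i$ be the inclusion of the closed point $X_e$. Since $R$ lives in even degrees,
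$F_e=i_*i^*F$ is a direct sum of even shifts of $\delta$. Hence
$$\Hom^\bullet(F,\delta)=\Hom^\bullet(F_e,\delta)=\Hom^\bullet_R(\Gamma(F_e),R).$$
The extension by zero of $F|_{X\setminus X_e}$ is even, so
$\Gamma(F)\to\Gamma(F_e)$ is surjective. Its target is torsion free, so its kernel
consists of the elements whose component in $\Gamma(F)_e$ is zero. The left
$R$-linear maps $\Gamma(F)\to R$ that kill this kernel are exactly the morphisms of
$\cC$. This settles the first case.

Now let $\uy=\uz s$. Suppose that $\phi:F\to B_\uz\star B_s[n]$ has
$\Gamma(\phi)=0$. Then $\Gamma(\phi\star\id)=0$ by Lemma~\ref{lem:leray}. So
$\Gamma$ kills the morphism $F\star B_s\to B_\uz[n-2]$ that corresponds to $\phi$
in Lemma~\ref{lem:Bs}(1). By induction this morphism is zero, hence $\phi=0$. Thus
$\Gamma$ is injective. Its source and target have the same finite dimension in each
degree, because
\begin{align*}
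\Hom^n(F,B_\uy)&\cong\Hom^{n-2}(F\star B_s,B_\uz)\\
&\cong\Hom_\cC^{n-2}(\Gamma(F)\otimes_{R^s}R,M_\uz)
\cong\Hom^n_\cC(\Gamma(F),M_\uy),
\end{align*}
by Lemma~\ref{lem:Bs}(1), the induction hypothesis and Lemma~\ref{lem:adjunction}.
\end{proof}

\section{Iwahori-Whittaker sheaves}\label{sec:IW}

\subsection{Averaging}
In this subsection $G$ is again arbitrary. Let $\bP\supset\bI$ be the parahoric
subgroup attached to $\mathbf f$. The image of $\bI$ in the reductive quotient of
$\bP$ is a Borel subgroup. Let $U^-$ be the unipotent radical of the opposite Borel
subgroup, and let $\bU\subset\bP$ be its preimage. Thus $\bU$ is the pro-unipotent
radical of $w_0\bI w_0^{-1}$.

Fix a generic character $\chi:\bU\to U^-\to\mathbb G_a$, that is, a sum of non-zero
linear forms on the simple root groups of $U^-$. Fix also a non-trivial
Artin-Schreier sheaf $\Las$ on $\mathbb G_a$. The category $\DIW(\Fl_G)$ is the
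$(\bU,\chi^*\Las)$-equivariant derived category. As $\bU$ is pro-unipotent, it is
the full triangulated subcategory of $\Dbc(\Fl_G)$ of complexes $F$ with
$a^*F\cong\chi^*\Las\boxtimes F$, where $a$ is the action map. Define $\DIW(X)$ in
the same way.

The $\bU$-orbit of $w\in W$ is $X^w=w_0X_{w_0w}$. In particular, $X^e\cong U^-$ is
open in the finite flag variety $\bP/\bI$. Let $E\in\DIW(X)$ be the extension by
zero of $\chi^*\Las$ from $X^e$, and put
$$\av:\cH\to\DIW(X),\quad F\mapsto E\star F,\qquad\qquad E_\ux=\av(B_\ux).$$
The next lemma is proved as in the split case \cite[\S 2]{AB}.

\begin{lem}\label{lem:IW}
\begin{enumerate}
\item For $w\in\Wmin$, the object $\av(\Delta_w)$ is the extension by zero of a
rank one local system on $X^w$.
\item These objects generate $\DIW(X)$. Consequently, so do the $E_\ux$.
\item For $r\in\bS_0$, we have $E\star B_r=0$.
\item We have $\Hom^\bullet(E,E)=\Lambda$, and $\Hom^\bullet(\av(\Delta_w),E)=0$
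for $w\in\Wmin\setminus\{e\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Here $\ell(w_0w)=\ell(w_0)+\ell(w)$. Translating (G2) by $w_0$, we see that
$X^e\wtimes X_w\to X^w$ is an isomorphism.

(2) The category is generated by the extensions by zero of equivariant local
systems on orbits. If $w\in\Wmin$, such a local system on $X^w$ is a sum of copies
of the one in (1), because the stabilizer is connected. Otherwise, choose
$r\in\bS_0$ with $rw<w$. The wall of $r$ separates $\mathbf a$ from $w\mathbf a$.
Consider the affine root group of the half-apartment that is bounded by this wall
and contains $w\mathbf a$. It lies in $\bU$ and fixes the point $w$. It maps onto a
simple root group of $U^-$ with connected kernel, so $\chi^*\Las$ is not constant
on it. Hence every equivariant local system on $X^w$ is zero.

(3) The fibers of $\pi_r|_{X^e}$ are the cosets of a simple root group of $U^-$. On
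each of them $\chi$ is a non-constant affine function. Since
$\rH^\bullet_c(\mathbb G_a,\Las)=0$, we get $\pi_{r*}E=0$.

(4) We have $\Hom^\bullet(E,E)=\rH^\bullet(X^e)=\Lambda$. For
$w\in\Wmin\setminus\{e\}$, the orbit $X^w$ does not meet the closed subvariety
$\bP/\bI$, which supports $E$.
\end{proof}

\subsection{Antispherical quotient}
Assume again that $G$ is semisimple and simply connected.

\begin{defn}\label{def:A}
Let $\cA$ be the following graded category. Its objects are the words in $\bS$. Its
morphisms from $\ux$ to $\uy$ are $\Hom^\bullet_\cC(M_\ux,M_\uy)$, modulo the span
of the morphisms that factor through some $M_\uz$ with $\uz$ beginning with a letter
of $\bS_0$.
\end{defn}

The only data entering this definition are the group $W=Y\rtimes W_0$ and its
subsets $\bS_0\subset\bS$.

\begin{prop}\label{prop:asph}
The functors $\Gamma$ and $\av$ induce isomorphisms
$$\Hom^\bullet_\cA(\ux,\uy)\isoto\Hom^\bullet(E_\ux,E_\uy),$$
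compatible with composition.
\end{prop}

\begin{proof}
For $F,F'\in\cH$, let $\Homq(F,F')$ be the cokernel of the map
$$\bigoplus_{r\in\bS_0}\Hom^\bullet(F,B_r\star F')\to\Hom^\bullet(F,F')$$
induced by the $\epsilon_r$. By Proposition~\ref{prop:soergel} and
Lemma~\ref{lem:Bs}(2), we have $\Homq(B_\ux,B_\uy)=\Hom^\bullet_\cA(\ux,\uy)$. By
Lemma~\ref{lem:IW}(3), averaging induces a map
\begin{equation}\label{eq:avmap}
\Homq(F,F')\to\Hom^\bullet(\av(F),\av(F')).
\end{equation}
We must show that it is bijective for $F=B_\ux$ and $F'=B_\uy$. The bijection of
Lemma~\ref{lem:Bs}(1) is natural and commutes with convolution on the left. It
therefore identifies \eqref{eq:avmap} for $(F,F'\star B_s)$ with \eqref{eq:avmap}
for $(F\star B_s,F')$. So we may assume that $F'=\delta$.

Let $\cE$ be the class of iterated extensions of even shifts of the objects
$$\text{(a) }\ \Delta_w\ \text{ with }w\in\Wmin,\qquad\quad
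\text{(b) }\ B_r\star\Delta_w\ \text{ with }r\in\bS_0,\ w\in W.$$
All objects of $\cE$ are even. We claim that $\cE$ is stable under $-\star B_s$.
For objects of type (b), and for objects of type (a) with $ws\in\Wmin$, this
follows from Lemma~\ref{lem:Bs}(3). If $w\in\Wmin$ and $ws\notin\Wmin$, then
$ws=rw>w$ for some $r\in\bS_0$, by Deodhar's lemma \cite[\S 3]{Deo}. In this case
Lemma~\ref{lem:Bs}(3) gives $\Delta_w\star B_s\cong B_r\star\Delta_w$, which is of
type (b). This proves the claim, so $\cE$ contains every $B_\ux$. It now suffices
to prove that \eqref{eq:avmap} is bijective for $F\in\cE$ and $F'=\delta$.

If $F$ is of type (b), both sides vanish, by Lemma~\ref{lem:Bs}(2) and
Lemma~\ref{lem:IW}(3). If $F$ is of type (a) with $w\neq e$, both sides vanish
because $\Hom^\bullet(\Delta_w,\delta)=0$ and by Lemma~\ref{lem:IW}(4). Let
$F=\delta$. The $R$-module $\Hom^\bullet(\delta,B_r)$ is generated by the Thom class
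of $e\in\bP_r/\bI$. Its image in $\Hom^\bullet(\delta,\delta)=R$ is the Euler class,
a non-zero multiple of $\alpha_r$. As $G$ is semisimple, the $\alpha_r$ with
$r\in\bS_0$ span the degree $2$ part of $R$. Hence
$\Homq(\delta,\delta)=\Lambda\cdot\id$, and this maps isomorphically onto
$\Hom^\bullet(E,E)$.

These computations also show that $\Hom^\bullet(\av(F),E)$ lives in even degrees
for all $F\in\cE$. So do $\Hom^\bullet(F,\delta)$ and $\Hom^\bullet(F,B_r)$, by
Proposition~\ref{prop:soergel}. A triangle $F_1\to F\to F_2$ with terms in $\cE$
thus gives a short exact sequence for each of these functors. Taking cokernels, we
get exact sequences
\begin{gather*}
\Homq(F_2,\delta)\to\Homq(F,\delta)\to\Homq(F_1,\delta)\to0,\\
0\to\Hom^\bullet(\av(F_2),E)\to\Hom^\bullet(\av(F),E)\to
\Hom^\bullet(\av(F_1),E)\to0,
\end{gather*}
and \eqref{eq:avmap} maps the first to the second. By the snake lemma, if it is
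bijective for $F_1$ and $F_2$, then it is bijective for $F$. We conclude by
induction.
\end{proof}

\section{Formality}\label{sec:formality}

We keep $G$ semisimple and simply connected.

\subsection{Action of Frobenius}
The quasi-split group $G$ is determined by its based root datum together with an
action of $\operatorname{Gal}(K'/K)$, for a finite Galois extension $K'/K$. By
Krasner's lemma, $K'$ is defined by an Eisenstein polynomial with coefficients in
$k[t]$. So, for a suitable $q$, it comes from a totally ramified Galois extension
of $\mathbb F_q(\!(t)\!)$. Consequently $G$ has a model over
$\mathbb F_q(\!(t)\!)$ with the same split rank. As maximal split tori are
conjugate, we may assume that $S$ is defined and split over this field.

Frobenius acts on the apartment of $S$ with trivial linear part and with a fixed
point, hence trivially. Thus $\bI$, $\bP_s$, $\bP$ and the Schubert varieties are
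defined over $\mathbb F_q$, and $A$ is split. After enlarging $q$, the character
$\chi$ is defined over $\mathbb F_q$ as well. Then $B_s$ and $E$ come from sheaves
over $\mathbb F_q$, and hence so do $B_\ux$ and $E_\ux$. In particular, the
geometric Frobenius $\sigma$ acts on the morphism spaces between them.

\begin{lem}\label{lem:frobenius}
The space $\Hom^\bullet(E_\ux,E_\uy)$ lives in even degrees, and $\sigma$ acts on
its part of degree $2n$ by $q^n$.
\end{lem}

\begin{proof}
Frobenius acts on the part of degree $2n$ of $R$ by $q^n$. The same holds for
$\Gamma(B_\ux)$, since the isomorphism of Lemma~\ref{lem:leray} is built from
pullbacks and cup products. For $\phi\in\Hom^{2n}(B_\ux,B_\uy)$, we therefore have
$$\Gamma(\sigma\phi)=\sigma\circ\Gamma(\phi)\circ\sigma^{-1}=q^n\,\Gamma(\phi).$$
Proposition~\ref{prop:soergel} gives $\sigma\phi=q^n\phi$, and it shows that there
are no morphisms of odd degree. Finally, $\av$ commutes with $\sigma$, and it is
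surjective on these morphisms by Proposition~\ref{prop:asph}.
\end{proof}

\subsection{Twisted complexes}
For an $A_\infty$-category $\cB$, let $\Tw(\cB)$ be the homotopy category of
twisted complexes over $\cB$. We use three standard facts \cite[Chapter I]{Sei}.
\begin{itemize}
\item Every $A_\infty$-category is quasi-isomorphic to a minimal one, and
quasi-equivalences are invertible up to homotopy.
\item A quasi-equivalence induces an equivalence on $\Tw$.
\item If a full subcategory $\cB$ generates a pretriangulated dg category, then the
homotopy category of the latter is $\Tw(\cB)$.
\end{itemize}
We view the graded category $\cA$ as an $A_\infty$-category whose only non-zero
operation is composition.

\begin{thrm}\label{thm:model}
There is a $\Lambda$-linear triangulated equivalence $\Tw(\cA)\isoto\DIW(X)$ that
sends each word $\ux$ to $E_\ux$.
\end{thrm}

\begin{proof}
The category $\Dbc(X)$ has a dg enhancement on which $\sigma$ acts. For instance,
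take K-injective complexes on the pro-\'etale sites \cite{BS} of finite unions of
Schubert varieties. Let $\cB$ be a minimal model of the dg category whose objects
are the words and whose morphism complexes are $R\Hom(E_\ux,E_\uy)$. Denote its
operations by $m_d$; the operation $m_d$ has degree $2-d$. By
Lemma~\ref{lem:IW}(2), we have $\DIW(X)\cong\Tw(\cB)$. By
Proposition~\ref{prop:asph}, the graded category $(\cB,m_2)$ is $\cA$. It remains to
remove the $m_d$ with $d\geq3$.

The isomorphisms $\sigma^*E_\ux\cong E_\ux$ turn Frobenius into an
$A_\infty$-endofunctor $(\sigma_1,\sigma_2,\dots)$ of $\cB$ that fixes the objects.
By Lemma~\ref{lem:frobenius}, a non-zero $d$-linear operation $c$ on $\cB$ has even
degree $|c|$, and it satisfies
\begin{equation}\label{eq:weights}
\sigma_1\circ c=q^{|c|/2}\,c\circ\sigma_1^{\otimes d}.
\end{equation}

We first make $\sigma$ strict. Let $d\geq2$, and suppose that $\sigma_j=0$ for
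$1<j<d$ and that $\sigma_d\neq0$. Any $d$-linear operation $\psi_d$ of degree $1-d$
defines an isomorphism $\psi=(\id,0,\dots,0,\psi_d,0,\dots)$ from $\cB$ to a new
minimal $A_\infty$-structure with the same morphism spaces and the same $m_2$. The
conjugate $\psi\sigma\psi^{-1}$ agrees with $\sigma$ in arities less than $d$. By
\eqref{eq:weights}, its component of arity $d$ is
$$\sigma_d+\psi_d\circ\sigma_1^{\otimes d}-\sigma_1\circ\psi_d
=\sigma_d+\bigl(1-q^{(1-d)/2}\bigr)\,\psi_d\circ\sigma_1^{\otimes d}.$$
The scalar is non-zero and $\sigma_1$ is invertible, so we can choose $\psi_d$ to
make this vanish. We do this for $d=2,3,\dots$ in turn. The composite of these
isomorphisms stabilizes in each arity, so we may assume that $\sigma_d=0$ for all
$d\geq2$.

The functor equations now read
$\sigma_1\circ m_d=m_d\circ\sigma_1^{\otimes d}$. Together with
\eqref{eq:weights}, this forces $m_d=0$ for $d\neq2$.
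\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
The data in the statement determine $W=Y\rtimes W_0$, $\bS$ and $\bS_0$. Hence they
determine $\cA$, and Theorem~\ref{thm:model} applies.
\end{proof}

\section{Proof of the equivalence}\label{sec:proof}

Let $G$ be any connected reductive group over $K$.

\subsection{The constructible side}
\begin{lem}\label{lem:constructible}
There is an equivalence
$\DIW(\Fl_G)\cong\bigoplus_{\omega\in\Omega}\DIW(\Fl_{\Gsc})$.
\end{lem}

\begin{proof}
Right translation by an element normalizing $\bI$ commutes with the left action of
$\bU$. By (G1), we get $\DIW(\Fl_G)\cong\bigoplus_{\Omega}\DIW(X)$.

The natural map $\Fl_{\Gsc}\to X$ is bijective on $k$-points, since the $k$-points
of either side are the alcoves of the building. On Schubert varieties it is proper,
hence a universal homeomorphism. So pullback is an equivalence
$\Dbc(X)\to\Dbc(\Fl_{\Gsc})$. The two groups have the same $U^-$, so $\chi$ is also
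a generic character for $\Gsc$. Pullback then matches the generators in
Lemma~\ref{lem:IW}(2), and thus identifies $\DIW(X)$ with $\DIW(\Fl_{\Gsc})$.
\end{proof}

\subsection{The coherent side}
Let $\check B=\check T\check U$ be the Borel subgroup of the pinning of $\check G$.
We use the following result of Haines \cite[Proposition 4.1]{Hai}, which holds for
any finite group of pinned automorphisms of a reductive group. The group
$\check G^{I,\circ}$ is reductive. It has the maximal torus $\check T^{I,\circ}$ and
the Borel subgroup $\check T^{I,\circ}\check U^I$, and its Weyl group is the group of
$I$-invariants in the Weyl group of $\check G$. Moreover,
$\pi_0(\check T^I)\to\pi_0(\check G^I)$ is bijective. Writing
$\mathfrak u=\operatorname{Lie}\check U^I$, we thus have
$\Spr_{\check G^{I,\circ}}=\check G^I\times^{\check B^I}\mathfrak u$, and so
\begin{equation}\label{eq:induction}
\Coh^{\check G^I}(\Spr_{\check G^{I,\circ}})\cong\Coh^{\check B^I}(\mathfrak u).
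\end{equation}

Apply the same result to the adjoint group $\check G_{\mathrm{ad}}$, and put
$\check H=(\check G_{\mathrm{ad}})^I$. The lattice
$X^*(\check T_{\mathrm{ad}})=X_*(T_{\mathrm{sc}})$ has a basis permuted by $I$,
namely the simple roots of $\check G$. So $(\check T_{\mathrm{ad}})^I$ is a torus
with character lattice $Y$. Hence $\check H$ is connected and reductive, with Weyl
group $W_0$. The sum of the pinning vectors over an $I$-orbit of simple roots is a
root vector of $\check H$. The weights of these vectors form a basis of $Y$, so
$\check H$ is adjoint. Let $H$ be the split simply connected group over $K$ whose
dual group is $\check H$.

\begin{lem}\label{lem:coherent}
There is an equivalence of abelian categories
$$\Coh^{\check G^I}(\Spr_{\check G^{I,\circ}})\cong
\bigoplus_{\omega\in\Omega}\Coh^{\check H}(\Spr_{\check H}).$$
\end{lem}

\begin{proof}
The map $\check T^I\to(\check T_{\mathrm{ad}})^I$ is surjective on Lie algebras and
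has connected target, so it is surjective. Its kernel is $Z=Z(\check G)^I$, which
has character group $\pi_1(G)_I=\Omega$. Thus $\check B^I/Z$ is a Borel subgroup of
$\check H$, with unipotent radical $\check U^I$.

The diagonalizable group $Z$ is central in $\check B^I$ and acts trivially on
$\mathfrak u$. So $\Coh^{\check B^I}(\mathfrak u)$ is the direct sum, over
$\omega\in\Omega$, of the subcategories on which $Z$ acts by $\omega$. Extend each
$\omega$ to a character $\lambda_\omega$ of $\check T^I$, and hence of $\check B^I$.
Twisting by $\lambda_\omega$ identifies the summand indexed by $\omega$ with
$$\Coh^{\check B^I/Z}(\mathfrak u)\cong\Coh^{\check H}(\Spr_{\check H}).$$
We conclude by \eqref{eq:induction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $H$ has cocharacter lattice $Y$ and Weyl group $W_0$. By (G4), the affine
Weyl groups of $H$ and $\Gsc$ are the same group $Y\rtimes W_0$ of affine
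transformations of $Y\otimes\mathbb R$. In both cases the special vertex is the
origin. The walls are the fixed hyperplanes of the reflections in this group, so
the alcoves agree. Those with the origin as a vertex are conjugate under $W_0$, so
we may take the base alcoves to be equal. Hence Theorem~\ref{thm:comparison} gives
an equivalence
$$\Phi:\DIW(\Fl_H)\isoto\DIW(\Fl_{\Gsc}).$$
Lemma~\ref{lem:coherent}, Theorem~\ref{thm:AB}, the equivalence $\Phi$ and
Lemma~\ref{lem:constructible} now give, in this order,
\begin{align*}
\Db\Coh^{\check G^I}(\Spr_{\check G^{I,\circ}})
&\cong\bigoplus_\Omega\Db\Coh^{\check H}(\Spr_{\check H})
\cong\bigoplus_\Omega\DIW(\Fl_H)\\
&\cong\bigoplus_\Omega\DIW(\Fl_{\Gsc})\cong\DIW(\Fl_G).\qedhere
\end{align*}
\end{proof}

\subsection{Line bundles and Wakimoto sheaves}
This subsection is not needed for Theorem~\ref{thm:main}. For $x$ in the
Iwahori-Weyl group, let $\Delta_x$ and $\nabla_x$ be the $!$- and $*$-extensions of
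the constant sheaf on the corresponding cell of $\Fl_G$. We have
$\Delta_x\star\Delta_y\cong\Delta_{xy}$ and $\nabla_x\star\nabla_y\cong\nabla_{xy}$
when lengths add. The usual computation on $\mathbb P^1$ gives
$\Delta_s\star\nabla_s\cong\nabla_s\star\Delta_s\cong\delta[-2]$.

Write $\lambda\in X_*(T)_I=X^*(\check T^I)$ as $\mu-\nu$ with $\mu,\nu$ dominant.
The \textit{Wakimoto sheaf} is
$$J_\lambda=\Delta_{t^{-\nu}}\star\nabla_{t^\mu}[\ell(t^\nu)+\ell(t^\mu)].$$
The relations above imply that it is well defined up to isomorphism, and that
$J_\lambda\star J_{\lambda'}\cong J_{\lambda+\lambda'}$; see \cite[\S 3]{AB} and
\cite[\S 7.3]{Zhu14}. We index line bundles on the Springer resolution by the
convention of \cite{AB}. After a global shift, the equivalence of
Theorem~\ref{thm:AB} sends $\mathcal O(\lambda)$ to $E\star J_\lambda$, by its
construction.

\begin{prop}\label{prop:wakimoto}
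The equivalence of Theorem~\ref{thm:main} can be chosen to send
$\mathcal O(\lambda)$ to $E\star J_\lambda$ for every $\lambda\in X_*(T)_I$.
\end{prop}

\begin{proof}
Identify the summands in Lemma~\ref{lem:coherent} by tensoring with line bundles
$\mathcal O(\lambda_\omega)$, one in each summand. Identify those in
Lemma~\ref{lem:constructible} by the invertible functors $-\star J_{\lambda_\omega}$
instead of by right translations. This reduces us to $\lambda\in Y$. It then suffices
to show that $\Phi$ matches the objects
$$C(x,y)=E\star\Delta_x\star\nabla_y,\qquad x,y\in W,$$
for the two groups. Lemmas~\ref{lem:Bs}(3) and \ref{lem:IW}(3) give
$E\star\Delta_r\cong E[-1]$ for $r\in\bS_0$. So we may assume that $x\in\Wmin$. We
use induction on $\ell(y)$. In each case we characterize $C(x,y)$ by objects that
$\Phi$ is already known to match.

Let $y=e$, and let $\mathcal D$ be generated by the $E_\uz$ with $\uz$ of length
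less than $\ell(x)$. It is also generated by the $\av(\Delta_z)$ with $z\in\Wmin$
and $\ell(z)<\ell(x)$. For a reduced word $\ux$ of $x$, the map
$C(x,e)\to E_\ux$ has its cone in $\mathcal D$. Comparing supports gives
$\Hom^\bullet(C(x,e),\mathcal D)=0$. These two properties determine $C(x,e)$, and
$\Phi$ matches the $E_\uz$ by Theorem~\ref{thm:model}.

Let $y=sy'>y'$. If $xs<x$, then $C(x,y)\cong C(xs,y')[-2]$. If $xs\notin\Wmin$, then
$E\star\Delta_x\star B_s=0$, as in the proof of Proposition~\ref{prop:asph}. The
triangle $\delta[-2]\to B_s\to\nabla_s$ then gives $C(x,y)\cong C(x,y')[-1]$. In the
remaining case, $x<xs\in\Wmin$. The map $\Delta_s\to\nabla_s$ induces a map
$C(xs,y')\to C(x,y)$ whose cone lies in the subcategory generated by $C(x,y')$.
Convolving with $\nabla_y^{-1}$ and comparing supports, we find
$$\Hom^\bullet\bigl(C(x,y'),C(x,y)\bigr)\cong
\Hom^{\bullet-2}\bigl(\av(\Delta_{xs}),\av(\Delta_x)\bigr)=0.$$
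Again these two properties determine $C(x,y)$.
\end{proof}

\end{document}
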